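\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\RR}{{\bf R}}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dn}{{\downarrow}}

\begin{document}

\title{Decreasing Minimization over Root Systems:\\ Existence and Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frank and Murota proved that the decreasingly minimal (dec-min) elements of an M-convex set are least majorized, can be recognized by a local test, and form a translated matroid. This is a theorem about the root system of type $A$. We determine how far it extends.

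For every crystallographic root system, we prove that the lattice points of an integral polyhedron whose faces are spanned by roots have a least majorized element. Its value is obtained by rounding the minimum norm point, and one min-max formula serves all invariant convex functions. The underlying intersection theorem also contains the split case of the Kottwitz--Rapoport conjecture, proved by Gashi.

We then characterize the discrete sets, with or without holes, all of whose translates have the local and matroidal properties as well. They are the sets whose Delaunay edges are parallel to roots. Already in type $A$ this class is larger than that of M-convex sets. Finally, we show that the complete theorem holds for all the above polyhedra exactly when the irreducible components of the root system are among $A_n$, $B_n$, $C_3$, $D_4$ and $G_2$.
\end{abstract}

{\bf Keywords}: M-convex set, Root system, Majorization, Coxeter matroid, Lexicographic minimization.

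{\bf Mathematics Subject Classification (2020)}: 90C27, 52B40, 17B22

\section{Introduction}

An element of a set of vectors is decreasingly minimal (dec-min) if the list of its components, sorted from the largest to the smallest, is lexicographically least. For an M-convex set $X$, that is, for the integral points of an integral base-polyhedron, Frank and Murota \cite[Theorems 3.3, 3.6, 5.1, 5.7 and Corollary 6.4]{FM} established the following.

\begin{itemize}
\item[(I)] The dec-min elements of $X$ are its least majorized elements. They coincide with the increasingly maximal elements and with the square-sum minimizers.
\item[(II)] An element is dec-min unless it can be improved within $X$ by moving one unit from one component to another.
\item[(III)] The dec-min elements form a translated matroid, which lies in a canonical face of the base-polyhedron.
\end{itemize}

The existence of a least majorized element goes back to Tamir \cite{Tamir}, and the continuous version to Fujishige \cite{Fuj80}. The exchange vectors in (II) are the roots of type $A$, and sorting is the action of the corresponding Weyl group. We ask for which sets, and for which root systems, (I)--(III) remain true.

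\subsection{Background problems}

\subsubsection{Larger classes of integral sets}

The dec-min elements of a set of integral submodular flows \cite{FMflow}, and of an integrally convex set \cite{MT}, are still cut out by a face and a unit box. But (I) fails already for the intersection of two M-convex sets \cite[Remarks 3.1 and 6.2]{FM}. Ando \cite{Ando} treated weak majorization on jump systems. Schoot Uiterkamp \cite{SU} proved the analogue of (I) for the absolute values of the integral points of a bisubmodular polyhedron, which is type $B$. He also proved converses in types $A$ and $B$, for bounded integral sets without holes.

\subsubsection{Discrete convexity over root systems}

Polytopes whose edges are parallel to roots are the basis of the theories of Coxeter matroids \cite{BGW} and Coxeter submodular functions \cite{ACEP}. Iwamasa \cite{Iwa} recently developed discrete convex analysis over the classical root systems, taking the lattice points of such polyhedra as M-convex sets. We use the same name for all root systems. In types $C$ and $D$ these sets need be neither integrally convex nor jump systems, so the results above do not apply to them.

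\subsubsection{Lattice points of Weyl polytopes}

A conjecture of Kottwitz and Rapoport \cite{KR}, which arose from the converse of Mazur's inequality, says in the split case the following. If a translate of a subspace spanned by roots contains a lattice point and meets a lattice Weyl polytope, then it contains a lattice point of that polytope. This was proved for the classical types by Leigh \cite{Leigh} and in general by Gashi \cite{Gashi}. It turns out to be the case of (I) in which the polyhedron is an affine subspace.

\subsection{Main goals}

Our first result, Theorem~\ref{main}, is that \emph{(I) holds for every root system}. It expresses the optimal value through the minimum norm point, describes the dec-min elements by a canonical face, and gives a min-max formula for all invariant convex functions. The proof is the same for all types. For polytopes the hypothesis is necessary (Proposition~\ref{converse}). To our knowledge the result is new outside types $A$ and $B$, apart from the case of affine subspaces.

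Our second result, Theorem~\ref{exact}, gives \emph{the exact domain of (I)--(III)}. Every translate of a discrete set has these properties, in their natural form for root systems, if and only if the Delaunay edges of the set are parallel to roots. No convexity is assumed. In type $A$ this extends the theorem of Frank and Murota to sets which are not integrally convex, with flag matroids in place of matroids. There, integral translations suffice for the converse (Theorem~\ref{typeA}).

One would like (II) and (III) to hold for the M-convex sets of every type. This is false, and our third result, Theorem~\ref{classification}, says \emph{exactly when it is true}: the irreducible components must be among $A_n$, $B_n$, $C_3$, $D_4$ and $G_2$. For $C_n$ and $D_n$ we replace (II) by a local test of best possible radius (Theorem~\ref{four}).

Section~\ref{prelim} contains the definitions. The three results are proved in Sections \ref{least}, \ref{domain} and \ref{types}, and Section~\ref{concl} records what remains open.

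\subsection{Notation}

Throughout, $V$ is a Euclidean space of dimension $r$, with inner product $\ip{\cdot}{\cdot}$ and norm $|\cdot|$. The {\bf square-sum} of $x$ is $|x|^2$. The unit vectors of $\RR^n$ are $e_1,\dots,e_n$. Faces of polyhedra are non-empty.

\section{Root systems and M-convex sets}
\label{prelim}

Let $\Phi$ be a reduced crystallographic root system spanning $V$, with Weyl group $W$ and root lattice $Q$. For a root $\alpha$, put $\alpha^\vee=2\alpha/|\alpha|^2$ and $s_\alpha x=x-\ip{x}{\alpha^\vee}\alpha$. A {\bf weight} is a vector $\gamma$ with $\ip{\gamma}{\alpha^\vee}\in\ZZ$ for all roots $\alpha$. The role of the integral vectors with a given component-sum is played by a coset
\[
\Gamma=\gamma+Q \qquad (\gamma \text{ a weight}).
\]
It is invariant under $W$.

Fix simple roots $\alpha_1,\dots,\alpha_r$, numbered arbitrarily, and let $\omega_1,\dots,\omega_r$ be the dual basis. Thus $\ip{x}{\omega_i}$ is the coefficient of $\alpha_i$ in $x$. We write $x\le y$ if $\ip{x}{\omega_i}\le\ip{y}{\omega_i}$ for all $i$. A vector $x$ is {\bf dominant} if $\ip{x}{\alpha_i}\ge0$ for all $i$. Each orbit $Wx$ has exactly one dominant member, denoted by $x\dn$. We say that $x$ is {\bf majorized} by $y$, and write $x\preceq y$, if $x\in\conv(Wy)$. We use the following standard facts; see \cite{Hum} for (R1) and (R2), and \cite{EP} for (R3).

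\begin{itemize}
\item[(R1)] $\ip{\alpha_i}{\alpha_j}\le0$ for $i\ne j$. The coefficients of a root are integers of one sign. Every root is conjugate to a simple root, and every reflection in $W$ is some $s_\alpha$.
\item[(R2)] $wx\le x\dn$ for all $w\in W$. Hence $\ip{x\dn}{\omega_i}=\max_{w}\ip{x}{w\omega_i}$.
\item[(R3)] $x\preceq y$ if and only if $x\dn\le y\dn$.
\end{itemize}

\begin{claim}\label{standard}
Let $L$ be a subspace spanned by roots and let $u\perp L$. There is a $w\in W$ such that $wu$ is dominant and $wL$ is spanned by simple roots. In particular, $Q\cap L$ is the root lattice of $\Phi\cap L$.
\end{claim}

\begin{proof}
Choose $y\perp L$ orthogonal to no root outside $L$. For small $\varepsilon>0$, the roots orthogonal to $u+\varepsilon y$ are exactly those in $L$. Some $w$ makes $w(u+\varepsilon y)$ dominant for a sequence $\varepsilon\to0$, so $wu$ is dominant. By (R1), the roots orthogonal to a dominant vector are combinations of the simple roots orthogonal to it.
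\end{proof}

An element $m$ of $X\subseteq V$ is {\bf least majorized} if $m\preceq x$ for all $x\in X$. It is {\bf dec-min} if it lexicographically minimizes
\[
\bigl(\ip{x\dn}{\omega_1},\dots,\ip{x\dn}{\omega_r}\bigr)
\]
over $X$. All dec-min elements lie in one orbit.

\begin{claim}\label{equiv}
Suppose that $m$ is least majorized in $X$. Then each of the following sets equals $X\cap Wm$: the least majorized elements; the dec-min elements, for any numbering of the simple roots; the minimizers of any strictly convex $W$-invariant function, such as the square-sum.
\end{claim}

\begin{proof}
For $x\in X$ we have $m\dn\le x\dn$, with equality if and only if $x\in Wm$. Moreover, $m$ is a convex combination of points of $Wx$, and this combination is non-trivial if $x\notin Wm$.
\end{proof}

A {\bf flat} is a set $z+L$, where $z\in\Gamma$ and $L$ is a subspace spanned by roots. An {\bf integral $\Phi$-polyhedron} is a non-empty polyhedron $P$ such that the affine hull of each face is a flat. For a polytope this means that the vertices lie in $\Gamma$ and the edges are parallel to roots. We call $P\cap\Gamma$ an {\bf M-convex set of type $\Phi$}. It is non-empty, since a minimal face of $P$ is a flat.

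A {\bf Coxeter matroid} is a non-empty subset of one $W$-orbit such that every edge of its convex hull is parallel to a root. By the Gelfand--Serganova theorem \cite{BGW}, this agrees with the definition by the greedy algorithm.

\begin{example}\label{classical}
In type $A_{n-1}$, the space $V$ consists of the vectors in $\RR^n$ with component-sum zero, and the roots are the vectors $e_s-e_t$. Integral vectors with a fixed component-sum are placed in a coset $\Gamma$ by subtracting their mean, which affects none of our comparisons. Integral base-polyhedra then become integral $\Phi$-polyhedra. With the usual numbering, $\ip{x\dn}{\omega_i}$ is the sum of the $i$ largest components, so dec-min has its usual meaning. The reverse numbering gives increasing maximality. Coxeter matroids are flag matroids, and those consisting of $(0,1)$-vectors are matroids.

The roots of $D_n$ are $\pm e_s\pm e_t$ $(s\neq t)$. Adding $\pm e_s$ gives $B_n$, and adding $\pm2e_s$ gives $C_n$. The root lattice is $\ZZ^n$ for $B_n$. For $C_n$ and $D_n$ it consists of the integral vectors with even component-sum. In types $B$ and $C$, decreasing minimality compares the absolute values of the components.
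\end{example}

\section{Least majorized elements in every type}
\label{least}

\subsection{Rounding and the minimum norm point}

\begin{lemma}\label{sign}
Let $d=\sum c_i\alpha_i$, and suppose that $\ip{d}{\alpha_i}\le0$ whenever $c_i>0$. Then $d\le0$.
\end{lemma}

\begin{proof}
Let $d'=\sum_{c_i>0}c_i\alpha_i$. The hypothesis gives $\ip{d}{d'}\le0$, and (R1) gives $\ip{d-d'}{d'}\ge0$. Hence $|d'|^2\le0$.
\end{proof}

For a dominant vector $\nu$, let $I(\nu)=\{i:\ip{\nu}{\alpha_i}>0\}$. Applying the lemma to $d=\nu-\lambda$, we obtain:
\begin{equation}\label{break}
\text{if $\lambda$ is dominant and $\ip{\lambda}{\omega_i}\ge\ip{\nu}{\omega_i}$ for all $i\in I(\nu)$, then $\lambda\ge\nu$.}
\end{equation}

The next lemma rests on Stembridge's observation \cite{Stem} that the dominant members of $\Gamma$ are closed under taking coefficientwise minima.

\begin{lemma}\label{round}
Let $b_1,\dots,b_r\in\RR\cup\{-\infty\}$. Among the dominant $\lambda\in\Gamma$ with $\ip{\lambda}{\omega_i}\ge b_i$ for all $i$, there is a least one with respect to $\le$. We denote it by $\lceil b_1,\dots,b_r\rceil$.
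\end{lemma}

\begin{proof}
Such vectors exist: add a large multiple of the sum of the positive roots to a member of $\Gamma$. They satisfy $\lambda\ge0$, since $0\preceq\lambda$, and each coefficient ranges over a coset of $\ZZ$. So each coefficient has a minimum, and it suffices to show that the coefficientwise minimum $\lambda''$ of two such vectors $\lambda,\lambda'$ is again one.

Clearly $\lambda''\in\Gamma$. Fix $i$, and assume by symmetry that $\lambda''$ and $\lambda$ have the same $i$-th coefficient. Then $\lambda-\lambda''$ is a non-negative combination of the $\alpha_j$ with $j\ne i$. By (R1), $\ip{\lambda''}{\alpha_i}\ge\ip{\lambda}{\alpha_i}\ge0$.
\end{proof}

The following is the continuous form of (I). It is due to Fujishige \cite{Fuj80} in type $A$; for general root systems compare Behrend \cite{Beh}.

\begin{lemma}\label{cont}
Let $\nu$ be the minimum norm point of an integral $\Phi$-polyhedron $P$, and suppose that $\nu$ is dominant. Then every $x\in P$ satisfies $\ip{x}{\omega_i}\ge\ip{\nu}{\omega_i}$ for $i\in I(\nu)$, and $x\dn\ge\nu$.
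\end{lemma}

\begin{proof}
Every face of the tangent cone of $P$ at $\nu$ spans a subspace spanned by roots. Hence the cone is generated by roots: take all roots in its lineality space, and one further root from each face of the next dimension. A generator $\beta$ satisfies
\[
0\le\ip{\nu}{\beta}=\sum_i\ip{\beta}{\omega_i}\ip{\nu}{\alpha_i}.
\]
If $\beta$ is a negative root, no term is positive, so $\ip{\beta}{\omega_i}=0$ for $i\in I(\nu)$. Thus $\ip{\beta}{\omega_i}\ge0$ for all generators $\beta$ and all $i\in I(\nu)$. This proves the first assertion. The second follows from (R2) and \eqref{break}.
\end{proof}

\subsection{An intersection theorem}

The next lemma is Gashi's theorem \cite{Gashi}. We include a short proof.

\begin{lemma}\label{flat}
Let $\lambda\in\Gamma$ and $K=\conv(W\lambda)$. A flat which meets $K$ contains a point of $K\cap\Gamma$.
\end{lemma}

\begin{proof}
Let the flat be $U=z+L$. The reflections in the roots of $L$ preserve both $U$ and $K$. Averaging over the group they generate, we find a point $u\in U\cap K$ with $u\perp L$. By Claim~\ref{standard}, we may assume that $u$ is dominant and that $L$ is spanned by the $\alpha_j$ with $j\in J$.

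For $x\in\Gamma$ write $x-u=\sum c_i(x)\alpha_i$. Since $x-z\in Q$ and $z-u\in L$, the coefficient $c_i(x)$ is an integer for $i\notin J$. Call $x\in K\cap\Gamma$ admissible if $c_i(x)\ge0$ for all $i\notin J$. By (R3), $\lambda\dn$ is admissible. Choose an admissible $x$ with $\sum_i c_i(x)$ minimum.

Suppose that $c_i(x)>0$ and $\ip{x}{\alpha_i}>0$ for some $i$. Then $\ip{x}{\alpha_i^\vee}\ge1$, so $x-\alpha_i$ lies on the segment between $x$ and $s_{\alpha_i}x$, and hence in $K$. It is admissible, because $c_i(x)\ge1$ if $i\notin J$. This contradicts the choice of $x$.

Therefore $\ip{x-u}{\alpha_i}\le0$ whenever $c_i(x)>0$. By Lemma~\ref{sign}, $c_i(x)\le0$ for all $i$. So $c_i(x)=0$ for $i\notin J$, that is, $x\in U$.
\end{proof}

\begin{theorem}\label{intersection}
Let $\lambda\in\Gamma$ and $K=\conv(W\lambda)$. An integral $\Phi$-polyhedron which meets $K$ contains a point of $K\cap\Gamma$.
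\end{theorem}

\begin{proof}
Let $F$ be an inclusionwise minimal face which meets $K$. The convex set $K\cap\aff F$ meets $F$ and avoids its relative boundary. It is therefore contained in $F$. By Lemma~\ref{flat}, it contains a point of $\Gamma$.
\end{proof}

\subsection{Description of the dec-min elements}

Replacing $P$ by $wP$ does not change the vectors $x\dn$, so the assumption on $\nu$ below is only a normalization.

\begin{theorem}\label{main}
Let $\Phi$ be any root system, let $P$ be an integral $\Phi$-polyhedron, and let $X=P\cap\Gamma$. Suppose that the minimum norm point $\nu$ of $P$ is dominant, and put
\[
\mu=\bigl\lceil\ip{\nu}{\omega_1},\dots,\ip{\nu}{\omega_r}\bigr\rceil .
\]
\begin{itemize}
\item[\rm(1)] $X$ has a least majorized element. The least majorized elements, the dec-min elements and the square-sum minimizers of $X$ are all equal to $X\cap W\mu$.
\item[\rm(2)] Let $p(y)=\inf\{\ip{x}{y}:x\in P\}$ and $\mu_w=\lceil p(w\omega_1),\dots,p(w\omega_r)\rceil$. For every $W$-invariant convex function $f:V\to\RR$,
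\begin{equation}\label{minmax}
\min\{f(x):x\in X\}=\max\{f(\mu_w):w\in W\}.
\end{equation}
Both sides have optimizers which do not depend on $f$.
\item[\rm(3)] Let $I^*=\{i\in I(\nu):\ip{\mu}{\omega_i}=\ip{\nu}{\omega_i}\}$, and let $W^*$ be generated by the $s_{\alpha_j}$ with $j\notin I^*$. Then
\[
F^*=\{x\in P:\ip{x}{\omega_i}=\ip{\nu}{\omega_i}\text{ for } i\in I^*\}
\]
is a face of $P$, and the set of dec-min elements is $F^*\cap W^*\mu$.
\end{itemize}
\end{theorem}

\begin{proof}
(1) For $x\in X$, the vector $x\dn$ is a dominant member of $\Gamma$, and $x\dn\ge\nu$ by Lemma~\ref{cont}. Hence $x\dn\ge\mu$. On the other hand, $\nu\le\mu$ shows that $P$ meets $\conv(W\mu)$. Theorem~\ref{intersection} gives an $m\in X$ with $m\dn\le\mu$. Thus $m\dn=\mu$ and $m$ is least majorized. Now apply Claim~\ref{equiv}.

(2) By (R2), $\ip{\mu}{\omega_i}\ge\ip{m}{w\omega_i}\ge p(w\omega_i)$. So $\mu\ge\mu_w$ for every $w$. By Lemma~\ref{cont}, $p(\omega_i)=\ip{\nu}{\omega_i}$ for $i\in I(\nu)$. Hence $\mu_{\rm id}\ge\nu$ by \eqref{break}, and so $\mu_{\rm id}=\mu$. Since $x\preceq y$ implies $f(x)\le f(y)$, both sides of \eqref{minmax} equal $f(\mu)$.

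(3) By Lemma~\ref{cont}, $F^*$ is a face. Clearly $F^*\cap W^*\mu\subseteq X\cap W\mu$. Conversely, let $x\in X\cap W\mu$. For $i\in I(\nu)$ we have $\ip{\nu}{\omega_i}\le\ip{x}{\omega_i}\le\ip{\mu}{\omega_i}$, so $x\in F^*$.

Choose $y\in W^*x$ with $\ip{y}{\alpha_j}\ge0$ for all $j\notin I^*$. The group $W^*$ does not change the coefficients indexed by $I^*$. Hence $\mu-y$ is a non-negative combination of the $\alpha_j$ with $j\notin I^*$. By (R1), $\ip{y}{\alpha_i}\ge\ip{\mu}{\alpha_i}\ge0$ for $i\in I^*$. Thus $y$ is dominant, which forces $y=\mu$.
\end{proof}

\begin{remark}
Consider type $A$, with the base-polyhedron given by a supermodular function $p$ on $S$. Then $w$ is an ordering $s_1,\dots,s_n$ of $S$. The vector $\mu_w$ is the least majorized non-increasing integral vector with sum $p(S)$ whose $j$-th partial sum is at least $p(\{s_1,\dots,s_j\})$ for every $j$. So \eqref{minmax} covers non-separable symmetric convex functions, to which Fenchel-type duality does not apply \cite[Remark 6.5]{FM}. For the relation between $\nu$ and the dec-min elements in this type, see also \cite{FMrel}.
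\end{remark}

For polytopes, the hypothesis of Theorem~\ref{main} cannot be weakened. In types $A$ and $B$ this is due to Schoot Uiterkamp \cite{SU}.

\begin{proposition}\label{converse}
Let $X\subseteq\Gamma$ be finite and non-empty. If $X-c$ has a least majorized element for every $c\in Q$, then $\conv X$ is an integral $\Phi$-polyhedron.
\end{proposition}

\begin{proof}
Given $w\in W$, choose $c\in Q$ such that $w^{-1}(x-c)$ is dominant for every $x\in X$. Then $\ip{(x-c)\dn}{\omega_i}=\ip{x-c}{w\omega_i}$. So one point of $X$ minimizes all the functions $\ip{\cdot}{w\omega_i}$, and hence minimizes $\ip{\cdot}{y}$ for every $y$ in the chamber generated by the $w\omega_i$. It follows that $\ip{\cdot}{y}$ has a unique minimizer whenever $y$ is orthogonal to no root. The normal cone of an edge of $\conv X$ has dimension $r-1$ and contains no such $y$. Hence it is orthogonal to a root, and the edge is parallel to this root.
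\end{proof}

\section{The exact domain of the matroidal description}
\label{domain}

In this section $X\subseteq V$ is any non-empty set with finitely many points in each ball. For $c\in V$, let $N(c)$ be the set of points of $X$ nearest to $c$. A pair of distinct points $x,y$ is a {\bf Delaunay edge} if $N(c)=\{x,y\}$ for some $c$. The set of such $c$ is then relatively open in the bisecting hyperplane of $x$ and $y$.

We call $X$ a {\bf $\Phi$-Delaunay set} if $x-y$ is parallel to a root for every Delaunay edge. This is the edge condition of Gelfand and Serganova, imposed on the subdivision induced by the square-sum. Conditions of the same kind define the M-convex functions of \cite{Iwa} and the BS-convex functions of \cite{Fuj14}.

A {\bf tightening step} replaces an element $m$ of a set by an element $m'$ of the same set such that $m'-m$ is parallel to a root $\alpha$ and $|m'|<|m|$. Then $m'$ lies between $m$ and $s_\alpha m$, so $m'\preceq m$.

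\begin{lemma}\label{delaunay}
Every edge of $\conv N(c)$ is a Delaunay edge. If $x\in X\setminus N(c)$, then there is a Delaunay edge $\{x,y\}$ with $|y-c|<|x-c|$.
\end{lemma}

\begin{proof}
The points of $N(c)$ lie on a sphere, so they are the vertices of their convex hull. If $\ip{\cdot}{u}$ is maximized over $N(c)$ exactly at $x$ and $y$, then $N(c+\varepsilon u)=\{x,y\}$ for small $\varepsilon>0$.

For the second assertion, put $c_t=x+t(c-x)$ and take the largest $t\in[0,1]$ with $x\in N(c_t)$. Then $t<1$. For $y\in N(c_t)$ we have
\begin{equation}\label{move}
|y-c_{t'}|^2-|x-c_{t'}|^2=-2(t'-t)\ip{y-x}{c-x}.
\end{equation}
For $t'$ slightly larger than $t$, the set $N(c_{t'})$ is contained in $N(c_t)$ and does not contain $x$. So $x$ does not maximize $\ip{\cdot}{c-x}$ over $\conv N(c_t)$. Hence some edge $\{x,y\}$ of this polytope has $\ip{y-x}{c-x}>0$. Now use \eqref{move} with $t'=1$.
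\end{proof}

\begin{theorem}\label{exact}
The following conditions are equivalent.
\begin{itemize}
\item[\rm(A)] $X$ is a $\Phi$-Delaunay set.
\item[\rm(B)] For every $c\in V$, the set $X-c$ has a least majorized element.
\item[\rm(C)] For every $c\in V$, each element of $X-c$ without a tightening step is dec-min.
\item[\rm(D)] For every $c\in V$, the dec-min elements of $X-c$ are its square-sum minimizers.
\item[\rm(E)] For every $c\in V$, the square-sum minimizers of $X-c$ form a Coxeter matroid.
\end{itemize}
\end{theorem}

\begin{proof}
(A)$\Rightarrow$(E): By Lemma~\ref{delaunay}, each edge $\{x,y\}$ of $\conv N(c)$ is parallel to a root $\alpha$. Since $|x-c|=|y-c|$, we have $y-c=s_\alpha(x-c)$. The graph of a polytope is connected, so $N(c)-c$ lies in one orbit.

(A)$\Rightarrow$(B),(C): By Lemma~\ref{delaunay}, each element of $X-c$ outside $N(c)-c$ has a tightening step. Starting from any element, we reach $N(c)-c$ after finitely many steps, and each step goes down in majorization. As $N(c)-c$ lies in one orbit, all its members are least majorized, and hence dec-min.

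(B)$\Rightarrow$(D): This is Claim~\ref{equiv}.

(C)$\Rightarrow$(D): A square-sum minimizer has no tightening step, so it is dec-min. All dec-min elements have the same square-sum.

(D)$\Rightarrow$(A): Let $\{x,y\}$ be a Delaunay edge with bisecting hyperplane $H$. For every $c$ in a non-empty open subset of $H$, both $x-c$ and $y-c$ are dec-min. So $w(x-c)=y-c$ for some $w\in W$. For fixed $w$ this is an affine condition on $c$, and $W$ is finite. Hence one $w$ works for all $c\in H$. This $w$ is not the identity, and it fixes every vector orthogonal to $x-y$. It is therefore a reflection, and $x-y$ is parallel to a root by (R1).

(E)$\Rightarrow$(A): Take $c$ with $N(c)=\{x,y\}$.
\end{proof}

In the setting of \cite{FM}, only integral translations are needed.

\begin{theorem}\label{typeA}
Let $X\subseteq\ZZ^n$ be a non-empty set with constant component-sum. Then $X$ is a Delaunay set of type $A$ if and only if {\rm(C)} holds for every $c\in\ZZ^n$.
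\end{theorem}

\begin{proof}
Necessity is part of Theorem~\ref{exact}. For sufficiency, fix $x\in X$. Let $R$ be the set of $c\in\RR^n$ for which $x-c$ has no tightening step in $X-c$. It is described by the inequalities
\[
c(s)-c(t)\le x(s)-x(t)+k \qquad\text{whenever } k\ge1 \text{ and } x+k(e_s-e_t)\in X ,
\]
whose right-hand sides are integers. If $c\in R$, then the vectors $\lfloor c+\theta(1,\dots,1)\rfloor$ with $0\le\theta<1$ lie in $R$, and their average over $\theta$ is $c$. So $R$ is the convex hull of its integral points.

For integral $c\in R$, both $x-c$ and the square-sum minimizers of $X-c$ are dec-min, so $x\in N(c)$. The set $\{c:x\in N(c)\}$ is convex. Hence $x\in N(c)$ for all $c\in R$.

Now suppose that $N(c)=\{x,y\}$ and $x-y$ is not parallel to a root. For $c'=c+\varepsilon(y-x)$ with small $\varepsilon>0$, the point $y$ is the only one nearer to $c'$ than $x$. Then $c'\in R$ but $x\notin N(c')$, a contradiction.
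\end{proof}

\begin{example}
If $X$ lies on a sphere, its Delaunay edges are the edges of $\conv X$. So every Coxeter matroid is a $\Phi$-Delaunay set. For instance, the six permutations of $(0,1,2)$ form a Delaunay set of type $A$. It has a hole at $(1,1,1)$, so it is not integrally convex. Dilations of Delaunay sets are Delaunay sets. By Proposition~\ref{AB} below, this includes $\{kx:x\in X\}$ for every ordinary M-convex set $X$ and every $k\ge1$.
\end{example}

\section{Root systems admitting the complete theorem}
\label{types}

We return to M-convex sets $X=P\cap\Gamma$. By (R1), roots are primitive vectors of $Q$. So a tightening step replaces $m$ by $m-k\alpha$ for a root $\alpha$ and an integer $k\ge1$. By convexity, $m-\alpha$ then lies in $X$ and is also shorter than $m$. Thus $m$ has a tightening step if and only if $m-\alpha\in X$ for some root $\alpha$ with $\ip{m}{\alpha^\vee}\ge2$. In type $A$ this is the 1-tightening step of \cite{FM}.

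\begin{theorem}\label{classification}
For a root system $\Phi$, the following conditions are equivalent.
\begin{itemize}
\item[\rm(A)] Every irreducible component of $\Phi$ is isomorphic to $A_n$, $B_n$, $C_3$, $D_4$ or $G_2$.
\item[\rm(B)] Every M-convex set of type $\Phi$ is a $\Phi$-Delaunay set.
\item[\rm(C)] In every M-convex set of type $\Phi$, the dec-min elements form a Coxeter matroid, and they are exactly the elements without a tightening step.
\end{itemize}
\end{theorem}

The implication (B)$\Rightarrow$(C) is contained in Theorem~\ref{exact}. We prove (A)$\Rightarrow$(B) in Section~\ref{good} and (C)$\Rightarrow$(A) in Section~\ref{bad}.

\subsection{The positive cases}
\label{good}

Condition (B) passes to orthogonal sums. Indeed, if $\Phi=\Phi_1\cup\Phi_2$ with $\Phi_1\perp\Phi_2$, then every flat is a product of two flats. Hence $P$ is described by equations and facet inequalities each involving only one factor, so $P=P_1\times P_2$. Then $N(c)$ is a product as well, and each Delaunay edge lies in one factor.

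Since (B) is invariant under translation, we may take $\Gamma=Q$ in this subsection.

\begin{claim}\label{blocks}
For $B_n$ and $\Gamma=\ZZ^n$, the flats are the sets
\begin{equation}\label{blockeq}
\Bigl\{x:\ \sum_{s\in S_j}\epsilon_s\,x(s)=b_j \quad (j=1,\dots,k)\Bigr\},
\end{equation}
where $k\geq 0$, the $S_j$ are disjoint and non-empty, $\epsilon_s=\pm1$, and $b_j\in\ZZ$. A non-empty intersection of an integral $B_n$-polyhedron with an integral box is an integral $B_n$-polyhedron.
\end{claim}

\begin{proof}
The orthogonal complement of a set of roots is given by equations $y(s)=0$ and $y(s)=\pm y(t)$. So it has a basis of $\{0,\pm1\}$-vectors with disjoint supports. Conversely, \eqref{blockeq} contains an integral point and its direction space is spanned by roots. Fixing a component at an integral value turns \eqref{blockeq} into a set of the same form or into the empty set. This proves the second assertion.
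\end{proof}

The next proposition also follows from known optimality criteria for separable convex minimization, such as that of Ando, Fujishige and Naitoh \cite{AFN}. Together with Theorem~\ref{exact}, it recovers the translated matroid of \cite{FM}.

\begin{proposition}\label{AB}
M-convex sets of types $A$ and $B$ are Delaunay sets, and each $N(c)$ lies in an integral unit box.
\end{proposition}

\begin{proof}
An integral polyhedron of type $A_{n-1}$ is one of type $B_n$, and the roots of $B_n$ with component-sum zero are those of $A_{n-1}$. So it suffices to treat type $B$.

Let $f(x)=\sum_s\varphi_s(x(s))$, where $\varphi_s$ is the piecewise linear interpolation of $(t-c(s))^2$ at the integers. This convex function is affine on each integral unit box $T$. By Claim~\ref{blocks}, $P\cap T$ has integral vertices. Hence the set of minimizers of $f$ over $P$ is $\conv N(c)$, and it meets $T$ in a face of $P\cap T$ or not at all.

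If $N(c)=\{x,y\}$, some $T$ cuts a non-degenerate segment from $[x,y]$. This segment is an edge of $P\cap T$, so it is parallel to a root. Finally, if two points of $N(c)$ differed by at least $2$ in a component, then $f$ would be smaller at their midpoint.
\end{proof}

\begin{proposition}\label{small}
M-convex sets of types $C_3$, $D_4$ and $G_2$ are Delaunay sets.
\end{proposition}

\begin{proof}
Normalize the short roots to have square-sum $2$. Then $|\omega_i|^2\le2$ for all $i$. Indeed, these values are $1,2,\frac34$ for $C_3$; they are $1,2,1,1$ for $D_4$; and they are $2,\frac23$ for $G_2$.

The shortest vectors in the non-zero classes of $Q/2Q$ are as follows.
\begin{itemize}
\item $G_2$: three classes, each with one pair of short roots.
\item $C_3$: six classes, each with one pair of short roots, and one class with the six vectors $\pm2e_s$.
\item $D_4$: twelve classes, each with one pair of roots, and three classes with eight vectors each. These are the vectors $\pm2e_s$, and the vectors $(\pm1,\pm1,\pm1,\pm1)$ with an even, respectively odd, number of minus signs.
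\end{itemize}

Let $N(c)=\{x,y\}$ be a Delaunay edge. Put $d=y-x$ and $u=(x+y)/2$. Let $F$ be the smallest face of $P$ containing $u$. Then $\{x,y\}$ is a Delaunay edge of $F\cap\Gamma$. If $\dim F<r$, then by Claim~\ref{standard} this set is a translate of an M-convex set for a proper subdiagram. All components of such a subdiagram have type $A$ or $B_2$, so Proposition~\ref{AB} applies.

We may therefore assume that $u$ is an interior point of $P$. The outer normal of a facet is orthogonal to $r-1$ independent roots, so its dominant conjugate is a positive multiple of some $\omega_i$. Hence each facet inequality has the form $\ip{z}{\omega}\le b$, where $\omega\in W\omega_i$ and $b-\ip{z}{\omega}\in\ZZ$ for all $z\in\Gamma$.

Let $g$ be any shortest vector of $d+2Q$, and put $z_\pm=u\pm g/2\in\Gamma$. By the list, $|g|\le2$. So the integer $\ip{g}{\omega}$ has absolute value at most $2\sqrt2$, and hence at most $2$. Therefore
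\[
\ip{z_\pm}{\omega}\le\ip{u}{\omega}+1<b+1 ,
\]
and integrality gives $z_\pm\in P$. Moreover,
\[
|z_+-c|^2+|z_--c|^2=2|u-c|^2+\tfrac12|g|^2\le 2|u-c|^2+\tfrac12|d|^2=|x-c|^2+|y-c|^2 .
\]
Thus $z_\pm\in N(c)$, which forces $g=\pm d$. So $\pm d$ are the only shortest vectors of their class. By the list, $d$ is a root.
\end{proof}

\subsection{The negative cases}
\label{bad}

By Theorem~\ref{main}, the dec-min elements in the following examples are the square-sum minimizers.

\begin{example}[$C_4$ and $D_5$]\label{CD}
Let
\[
T=\conv\{(0,0,0),\ (2,2,0),\ (2,0,2),\ (0,2,2)\}.
\]
This tetrahedron contains $(1,1,1)$. It contains no unit vector, since on $T$ each component is at most the sum of the other two. (Its $(0,1)$-points form the familiar delta-matroid without simultaneous exchange.) Put
\[
P=T\times[-1,1]\ \text{ for } C_4,\qquad P=T\times\conv\{\pm e_4,\pm e_5\}\ \text{ for } D_5 ,
\]
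and let $\Gamma$ consist of the integral vectors with odd component-sum. In both cases the vertices of $P$ lie in $\Gamma$ and the edges are parallel to roots.

The element $m=e_1+e_2+e_3$ of $X$ is not dec-min, since $e_4\in X$. The roots with $\ip{m}{\alpha^\vee}\ge2$ are the vectors $e_s+e_t$ with $s<t\le3$, and for these $m-\alpha\notin P$. So $m$ has no tightening step, and (C) fails.

In type $D_5$ the matroidal property fails too. For the weight $c=(\frac12,\dots,\frac12)$ we have $N(c)=X\cap\{0,1\}^5$. All its points except $m$ satisfy $z(4)+z(5)=1$. Hence $\conv N(c)$ is a pyramid with apex $m$. It has the edge $\{m,e_4\}$, which is parallel to no root.
\end{example}

\begin{example}[$F_4$]\label{F4}
Realize $F_4$ by the roots $\pm e_s\pm e_t$, $\pm2e_s$ and $(\pm1,\pm1,\pm1,\pm1)$. Then $\Gamma=Q$ consists of the integral vectors with even component-sum. Put $v=(1,1,1,0)$ and
\[
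P=\conv\{e_1,e_2,e_3\}+\conv\{\pm v,\pm e_4\}.
\]
This is the product of a triangle and a rhombus. Its twelve vertices lie in $Q$, and its edges are the roots $e_s-e_t$ and $v\pm e_4$.

The only other point of $X=P\cap Q$ is $0$. To see this, write $z\in X$ as $a+\tau v+\sigma e_4$, where $a$ is in the triangle and $|\tau|+|\sigma|\le1$. If $\sigma=\pm1$, then $z$ is a vertex. Otherwise $\sigma=0$ and $1+3\tau$ is even. The values $\tau=\pm1$ give vertices. The value $\tau=-\frac13$ gives non-negative components with sum $0$, so $z=0$. The value $\tau=\frac13$ would give three positive integers with sum $2$.

For $c=e_1+e_2\in Q$, comparing the thirteen distances gives
\[
N(c)=\{0,\ e_1\pm e_4,\ e_2\pm e_4,\ e_1+v,\ e_2+v\}.
\]
The six non-zero points satisfy $z(1)+z(2)-2z(3)=1$. So $\conv N(c)$ is a pyramid with apex $0$, and it has an edge in the direction $e_1+v=(2,1,1,0)$. This is parallel to no root. Hence the dec-min elements of the M-convex set $X-c$ do not form a Coxeter matroid.
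\end{example}

\begin{proof}[Proof of {\rm(C)}$\Rightarrow${\rm(A)} in Theorem~\ref{classification}]
If (A) fails, the Dynkin diagram of $\Phi$ has a subdiagram of type $C_4$, $D_5$ or $F_4$. Let $\Phi'$ be the corresponding subsystem, with span $V'$ and root lattice $Q'=Q\cap V'$. Let $X'=P'\cap(\gamma'+Q')$ be the counterexample found above.

Choose a weight $\gamma$ of $\Phi$ that agrees with $\gamma'$ on the simple coroots of $\Phi'$. Then $h=\gamma-\gamma'$ is orthogonal to $V'$, and $X'+h=(P'+h)\cap(\gamma+Q)$ is M-convex of type $\Phi$. The translation increases all square-sums by $|h|^2$, and the only roots in $V'$ are those of $\Phi'$. So $X'+h$ violates (C).
\end{proof}

\subsection{A local test in types $C$ and $D$}

\begin{theorem}\label{four}
Let $X$ be an M-convex set of type $C_n$ or $D_n$. An element $m\in X$ is dec-min if and only if no $x\in X$ with $\|x-m\|_1\le4$ has smaller square-sum. The bound $4$ is best possible for $C_n$ with $n\ge4$ and for $D_n$ with $n\ge5$.
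\end{theorem}

\begin{proof}
Necessity follows from Theorem~\ref{main}. For sufficiency, note that $\Gamma$ lies in $\ZZ^n$ or in $(\frac12+\ZZ)^n$. The set $Y=P\cap(\Gamma+\ZZ^n)$ is M-convex of type $B_n$. By Proposition~\ref{AB} and Theorem~\ref{exact}, an element of $Y$ which is not a square-sum minimizer can be shortened within $Y$ by adding a root of $B_n$.

We claim that for each $z\in Y\setminus X$ there is an $s$ with $z\pm e_s\in X$. Let $F$ be the smallest face of $P$ containing $z$, and describe its direction space as in \eqref{blockeq}. If the sets $S_j$ covered all indices, every integral vector in this space would have even sum. As $\aff F$ meets $\Gamma$, this would give $z\in\Gamma$. So the direction space contains some $e_s$. Then $P\cap[z-e_s,z+e_s]$ has $z$ in its relative interior. By Claim~\ref{blocks}, its endpoints are $z\pm e_s$, and the claim follows. The shorter of these two points, denoted by $z'$, satisfies
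\[
|z'|^2=|z|^2+1-2|z(s)| .
\]

Suppose that $m$ is not dec-min, and shorten it to $z\in Y$ by a root of $B_n$. If $z\in X$, we are done. Otherwise $\|z-m\|_1=1$. In the half-integral case $|z'|\le|z|<|m|$, and we are done again.

In the integral case, the square-sums on $X$ have one parity and those on $Y\setminus X$ have the other. If $|z|^2\le|m|^2-3$, then $z'$ is shorter than $m$. Otherwise $|z|^2=|m|^2-1$. Some element of $X$ has square-sum at most $|m|^2-2$, so $z$ can be shortened to $y\in Y$ by a root of $B_n$. If $y\in X$, take $x=y$. If not, then $|y|^2\le|m|^2-3$, and we take $x=y'$. In either case $|x|<|m|$ and $\|x-m\|_1\le1+2+1$.

In Example~\ref{CD}, every element of $X$ shorter than $m$ is at $\ell_1$-distance $4$ from $m$. Appending zero components gives the same for larger $n$.
\end{proof}

\section{Conclusion}
\label{concl}

Of the three parts of the theorem of Frank and Murota, the part on majorization holds for the M-convex sets of every root system. The local and matroidal parts hold in all translates of a set exactly when it is a $\Phi$-Delaunay set. They hold for all M-convex sets exactly when the components of $\Phi$ are among $A_n$, $B_n$, $C_3$, $D_4$ and $G_2$.

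For $F_4$, $E_6$, $E_7$ and $E_8$, Theorem~\ref{main}(2) gives a certificate of decreasing minimality, but we have not obtained a local test. We do not know whether, as in the classical types, an element which is not dec-min can always be improved by adding at most two roots.

\end{document}
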